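\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ce}{\mathcal{Z}}
\newcommand{\GEN}[1]{\left\langle #1 \right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Central units of group rings of strongly monomial groups:\\ a short proof of the virtual basis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite strongly monomial group having a complete set of strong Shoda pairs of prime power index. Jespers, Olteanu, del R\'io and Van Gelder proved that certain recursively defined products of generalized Bass units form a virtual basis of the group of central units of $\Z G$. We give a short proof of their theorem, for the same groups and the same units. The main point is that the quotient of two of the defining equations telescopes. This gives a closed formula for the units, from which their images in the simple components can be read off.
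\end{abstract}

\section{Introduction}

Let $G$ be a finite group. The central units of its integral group ring form a finitely generated abelian group $\Ce(\U(\Z G))$. Generators of this group are known in few cases, and so one looks for a \emph{virtual basis}: a multiplicatively independent family generating a subgroup of finite index.

For cyclic groups, Bass \cite{Bass} found a virtual basis among the units that now carry his name. Jespers, del R\'io and Van Gelder \cite{JRV} did the same for abelian groups. For cyclic $p$-groups they also gave a recursion producing products of Bass units that differ from $1$ in a single simple component. Virtual bases for some non-abelian groups were obtained by Ferraz and Sim\'on \cite{FS} and in \cite{JORV2}. Jespers, Olteanu, del R\'io and Van Gelder \cite[Theorem 3.5]{JORV} carried the recursion of \cite{JRV} over to strong Shoda pairs $(H,K)$. They obtained a virtual basis for every strongly monomial group having a complete and non-redundant set of such pairs with each $[H:K]$ a prime power. Bakshi and Maheshwary \cite{BM} later followed the same argument quantitatively to bound the index of the subgroup generated by this basis. For the wider class of generalized strongly monomial groups, Bakshi and Kaur \cite{BK} computed the rank and showed that the group generated by the generalized Bass units contains a subgroup of finite index in $\Ce(\U(\Z G))$.

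The proof in \cite{JORV}, the only one known to us, has three parts. First, the image of every member of a two-parameter family of units $c_j^s$ is determined in every simple component of $\Q(H/K)$; for this the reader is referred to the proof of \cite[Proposition 4.2]{JRV}. Second, a set of norms of cyclotomic units is cut down until its size equals a rank computed beforehand. This uses the structure of the subgroups of $\U(\Z/p^n\Z)$, two cases and an induction. Third, the units are placed in the simple components of $\Q G$, described as matrix rings over crossed products, and three cases are treated in turn.

In this paper we reprove the result (Theorem~\ref{basis}) without these computations. The new observation is that the units $c_j^s$ with $j\ge1$ never have to be evaluated, because they all cancel when the equation defining $c_0^s$ is divided by the one defining $c_1^s$. What is left is a closed formula for the one unit that occurs in the theorem (Lemma~\ref{closed}). We then obtain independence and finite index at the same time, by taking fixed points in a permutation module (Lemma~\ref{norm}). Finally, central characters take the place of the crossed products. No rank formula is needed, and all primes and all subgroups of $\U(\Z/p^n\Z)$ are treated alike. We rely on two standard results, both also used in \cite{JORV}: Kummer's theorem on cyclotomic units, and the fact that a strong Shoda pair induces an irreducible character.

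Several ingredients are not new. The identity (\ref{dist}) below is the classical distribution relation, which also underlies \cite[Lemma 2.1]{JRV}. Viewing the cyclotomic units of prime power level as an augmentation ideal is customary in the theory of cyclotomic fields. Multiplying conjugates supported on orthogonal idempotents is a step that we keep from \cite{JORV}. A form of the embedding (\ref{Omega}), built from matrix isomorphisms, appears in \cite{BM}.

\section{Preliminaries}

We write $a^b=b^{-1}ab$ for conjugation, and $\widehat{X}=\frac{1}{|X|}\sum_{x\in X}x$ for a subgroup $X$ of the finite group $G$. Characters are extended linearly to the group algebra.

Let $\zeta$ be a complex root of unity of order $q$. We identify $x\in\U(\Z/q\Z)$ with the automorphism $\zeta\mapsto\zeta^x$ of $\Q(\zeta)$, and a superscript $A$ denotes the fixed points of a group $A$ of such automorphisms. For $k$ coprime to $q$ and a $q$-th root of unity $z\neq1$, the number $\eta_k(z)=(1-z^k)/(1-z)$ is a unit of $\Z[\zeta]$, called a cyclotomic unit.

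\begin{theorem}[Kummer; see {\cite[Lemma 8.1 and Theorem 8.2]{Wa}}]\label{kummer}
If $q>1$ is a power of a prime $p$, then the units $\eta_k(\zeta)$ with $1<k<q/2$ and $p\nmid k$ form a virtual basis of $\U(\Z[\zeta])$.
\end{theorem}

For $K\unlhd H\le G$ put $\varepsilon(H,K)=\widehat K\prod_L(1-\widehat L)$, where $L/K$ ranges over the minimal normal subgroups of $H/K$. Let $e(G,H,K)$ be the sum of the distinct $G$-conjugates of this idempotent. The pair $(H,K)$ is a \emph{strong Shoda pair} if these conjugates are mutually orthogonal, $H\unlhd N_G(K)$, and $H/K$ is cyclic and maximal abelian in $N_G(K)/K$. Then $N_G(K)/H$ acts faithfully on $H/K$ by conjugation, and so we regard it as a subgroup of $\U(\Z/[H:K]\Z)$.

\begin{proposition}[{\cite[Sections 2 and 3]{ORS}}]\label{ssp}
Let $(H,K)$ be a strong Shoda pair of $G$ and $\theta$ a linear character of $H$ with kernel $K$. Then the centralizer of $\varepsilon(H,K)$ in $G$ is $N_G(K)$, the $\C G$-module induced from $\theta$ is irreducible, and $e(G,H,K)$ is the primitive central idempotent of $\Q G$ that acts on it as the identity.
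\end{proposition}

A set $\mathcal S$ of strong Shoda pairs is \emph{complete and non-redundant} if $(H,K)\mapsto e(G,H,K)$ is a bijection from $\mathcal S$ onto the set of primitive central idempotents of $\Q G$. The groups having such a set are the \emph{strongly monomial} groups.

We end this section with the definition of the units of \cite{JORV}. Let $H/K=\GEN{gK}$ have order $q=p^n>1$, with $p$ prime, and put $H_j=\langle g^{p^{n-j}},K\rangle$ for $0\le j\le n$. Thus $H_0=K$ and $\varepsilon(H,K)=\widehat K-\widehat{H_1}$. For positive integers $k,m$ with $k^m\equiv1\bmod q$, consider the polynomial
$$u_{k,m}(X)=(1+X+\dots+X^{k-1})^m+\frac{1-k^m}{q}(1+X+\dots+X^{q-1}).$$
It satisfies
\begin{equation}\label{values}
u_{k,m}(1)=1\qquad\text{and}\qquad u_{k,m}(z)=\eta_k(z)^m\quad\text{for } z\in\C \text{ with } z^q=1\ne z.
\end{equation}
Its value at a group element of order dividing $q$ is a Bass unit \cite{Bass}. The \emph{generalized Bass units} are the elements
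$$u(y)=u_{k,m}(1-\widehat K+y\widehat K)\qquad(y\in H),$$
where $m=m(H,K,k)$ is chosen so that they all belong to $\U(\Z H)$. In \cite{JORV} this is arranged by taking the order of $k$ modulo $q$ times a suitable integer $n_{H,K}$; any such choice will do here. The units $u(y)$ depend only on $yK$, and they commute with one another.

For an integer $r$, write $y_s=g^{rp^{n-s}}$. The units $c_j^s=c_j^s(H,K,k,r)$ of $\Z H$ are defined by $c_s^s=1$ and, for $0\le j<s\le n$,
\begin{equation}\label{rec}
c_j^s=b_j^s\prod_{l=j+1}^{s-1}(c_l^s)^{-1}\prod_{l=0}^{j-1}(c_l^{s+l-j})^{-1},
\qquad\text{where}\quad b_j^s=\prod_{h\in H_j}u(y_sh)^{p^{s-j-1}}.
\end{equation}
They depend on $r$ only modulo $q$.

\section{A virtual basis of the group of central units}

We first solve the recursion for $c_0^n$. Keep the notation above, let $\theta$ be a linear character of $H$ with kernel $K$, and put $\zeta=\theta(g)$ and $\varepsilon=\varepsilon(H,K)$.

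\begin{lemma}\label{closed}
Let $r$ be coprime to $p$ and $c=c_0^n(H,K,k,r)$. Then
\begin{equation}\label{formula}
c=u(y_1)^{|K|}\prod_{s=2}^n\ \prod_{h\in H_1}\left(\frac{u(y_s)}{u(y_sh)}\right)^{p^{s-2}}.
\end{equation}
Moreover, $c-1\in\Q H\varepsilon$ and $\theta(c)=\eta_k(\zeta^r)^{m|H|/p}$.
\end{lemma}

\begin{proof}
For $s\ge2$, the equations (\ref{rec}) with $j=0$ and $j=1$ read
$$b_0^s=c_0^s\prod_{l=1}^{s-1}c_l^s\qquad\text{and}\qquad b_1^s=c_0^{s-1}\prod_{l=1}^{s-1}c_l^s.$$
Hence $c_0^s/c_0^{s-1}=b_0^s/b_1^s$. As $c_0^1=b_0^1$, we get
\begin{equation}\label{tele}
c=b_0^1\cdot\frac{b_0^2}{b_1^2}\cdots\frac{b_0^n}{b_1^n}.
\end{equation}
This is (\ref{formula}), because $b_0^s=u(y_s)^{|K|p^{s-1}}$ and $|H_1|=p|K|$.

Modulo the ideal $\Q H\varepsilon$ of $\Q H$ we have $\widehat K\equiv\widehat{H_1}$. So $u(yh)\equiv u(y)$ for $y\in H$ and $h\in H_1$, and in particular $u(y_1)\equiv u(1)=1$. Thus every factor in (\ref{formula}) is congruent to $1$, and $c-1\in\Q H\varepsilon$.

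Let $s\ge2$ and $z=\theta(y_s)$, so that $z^p=\theta(y_{s-1})\ne1$. Since $\prod_{\xi^p=1}(1-\xi X)=1-X^p$ and $p\nmid k$,
\begin{equation}\label{dist}
\prod_{\xi^p=1}\eta_k(z\xi)=\frac{1-z^{kp}}{1-z^p}=\eta_k(z^p).
\end{equation}
On $H_1$ the character $\theta$ takes each $p$-th root of unity $|K|$ times. So (\ref{values}) and (\ref{dist}) give $\theta(b_1^s)=\eta_k(z^p)^{m|K|p^{s-2}}=\theta(b_0^{s-1})$. Therefore the image of (\ref{tele}) under $\theta$ telescopes to $\theta(b_0^n)=\eta_k(\zeta^r)^{m|K|p^{n-1}}$.
\end{proof}

The next statement is \cite[Lemma 3.2]{JORV}, with a different proof.

\begin{lemma}\label{norm}
Let $\zeta$ have prime power order $q>1$, let $A\le\U(\Z/q\Z)$, and let $I$ be a transversal of $\GEN{A,-1}$ in $\U(\Z/q\Z)$ with $1\in I$. Then the units $\pi_k=\prod_{x\in A}\eta_k(\zeta^x)$, $k\in I\setminus\{1\}$, form a virtual basis of $\U(\Z[\zeta])^A$.
\end{lemma}

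\begin{proof}
The $\pi_k$ lie in the finitely generated group $\U(\Z[\zeta])^A$. It is therefore enough to show that their images in $W=\Q\otimes_\Z\U(\Z[\zeta])$ form a basis of $W^A$.

Let $\delta_a$ be the image of $1-\zeta^a$ in the vector space $\Q\otimes_\Z\Q(\zeta)^\times$, which contains $W$. Roots of unity have image $0$, so $\delta_{-a}=\delta_a$ and we may take $a$ in $\Gamma=\U(\Z/q\Z)/\{\pm1\}$. By Theorem~\ref{kummer}, the vectors $\delta_a-\delta_1$ with $1\ne a\in\Gamma$ are a basis of $W$. In other words, $f\mapsto\sum_{a\in\Gamma}f(a)\delta_a$ identifies the space of functions $f:\Gamma\to\Q$ of sum zero with $W$.

The group $A$ acts on these functions by translation, and $I$ represents its orbits on $\Gamma$. The fixed functions are those constant on each orbit. So if $f_k$ is the characteristic function of the orbit of $k$, the differences $f_k-f_1$, $k\in I\setminus\{1\}$, are a basis of $W^A$. The image of $\pi_k$ is $\sum_{x\in A}(\delta_{kx}-\delta_x)$, which corresponds to $|A\cap\{\pm1\}|\,(f_k-f_1)$.
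\end{proof}

We can now prove the theorem of Jespers, Olteanu, del R\'io and Van Gelder. As in \cite{JORV}, the index $1$ counts as a prime power.

\begin{theorem}\label{basis}
Let $G$ be a finite strongly monomial group with a complete and non-redundant set $\mathcal S$ of strong Shoda pairs such that, for each $(H,K)\in\mathcal S$, the index $[H:K]$ is a prime power $p_{(H,K)}^{n_{(H,K)}}$. For each pair choose a right transversal $T_K$ of $N_G(K)$ in $G$, and a set $I_{(H,K)}$ of positive integers, containing $1$, that is a transversal of $\GEN{N_G(K)/H,-1}$ in $\U(\Z/[H:K]\Z)$. Then the elements
$$w(H,K,k)=\prod_{t\in T_K}\ \prod_{x\in N_G(K)/H}c_0^{n_{(H,K)}}(H,K,k,x)^t,\qquad (H,K)\in\mathcal S,\quad k\in I_{(H,K)}\setminus\{1\},$$
form a virtual basis of $\Ce(\U(\Z G))$.
\end{theorem}

\begin{proof}
For $(H,K)\in\mathcal S$, take $\theta$, $\zeta$ and $\varepsilon$ as above, and write $N=N_G(K)$, $A=N/H$ and $e=e(G,H,K)$. Each $d\in N$ determines the element $x\in A$ for which $h^dK=h^xK$ for all $h\in H$.

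By Proposition~\ref{ssp} and Schur's Lemma, a central element $z=\sum_{y\in G}z_yy$ of $\Q G$ acts as a scalar $\omega(z)=\omega_{(H,K)}(z)$ on the module $\C G\otimes_{\C H}\C$ induced from $\theta$. Taking the coefficient of $1\otimes1$ in $z(1\otimes1)$, we find
$$\omega(z)=\sum_{h\in H}z_h\theta(h).$$
This number is fixed by $A$, since $z_{h^d}=z_h$ for $d\in N$, and it lies in $\Z[\zeta]$ if $z\in\Z G$. The center of $\Q G$ is the direct sum of the fields $\Ce(\Q G)e$. As $\omega(e)=1$, the ring homomorphism $\omega$ is injective on its own summand and zero on the others. So the maps $\omega$ together give an injective group homomorphism
\begin{equation}\label{Omega}
\Omega:\Ce(\U(\Z G))\longrightarrow\prod_{(H,K)\in\mathcal S}\U(\Z[\zeta])^A.
\end{equation}

Now fix $(H,K)$ and $k\in I_{(H,K)}\setminus\{1\}$, so that $[H:K]=p^n>1$. Put
$$v=\prod_{r\in A}c_0^n(H,K,k,r),\qquad \alpha=v-1,\qquad w=w(H,K,k).$$
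Conjugation by $d\in N$ preserves $K$ and $H_1$, so by (\ref{formula}) it sends $c_0^n(H,K,k,r)$ to $c_0^n(H,K,k,rx)$. Hence $N$ centralizes $\alpha$. Also $\alpha=\varepsilon\alpha\varepsilon$ by Lemma~\ref{closed}. The idempotents $\varepsilon^t$, $t\in T_K$, are orthogonal and have sum $e$, and therefore
$$w=\prod_{t\in T_K}(1+\alpha^t)=1+\sum_{t\in T_K}\alpha^t,\qquad w-1\in\Q Ge,\qquad w\varepsilon=v\varepsilon.$$
The product shows that $w$ is a unit of $\Z G$. The sum shows that it is central, because $\alpha^t$ depends only on the coset $Nt$. By the second relation, $\Omega(w)$ has coordinate $1$ at every pair other than $(H,K)$. Applying the third relation to $1\otimes1$, and using $\theta(\varepsilon)=1$ and Lemma~\ref{closed}, we obtain the remaining coordinate:
$$\omega(w)=\theta(v)=\prod_{r\in A}\eta_k(\zeta^r)^{m|H|/p}=\pi_k^{m|H|/p}.$$

By Lemma~\ref{norm}, as $k$ varies these positive powers of the $\pi_k$ form a virtual basis of the factor $\U(\Z[\zeta])^A$. A pair with $H=K$ contributes no element $w$, and its factor $\{\pm1\}$ is finite. Thus the $\Omega(w(H,K,k))$ form a virtual basis of the whole product in (\ref{Omega}), and hence of the image of $\Omega$, which contains them. Since $\Omega$ is injective, the theorem follows.
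\end{proof}

\begin{remark}
The exponent $m|H|/p$ in Lemma~\ref{closed} is $|K|$ times the one stated in Proposition 3.4 of the arXiv version of \cite{JORV}. The factor arises because the product in (\ref{rec}) runs over $H_j$ and not over $H_j/K$; for instance, $c_0^1=u(y_1)^{|K|}$. It has no effect on Theorem~\ref{basis}.
\end{remark}

\section{Application: a metacyclic group}

Formula (\ref{formula}) also lets one write down the basis without running the recursion. We illustrate this with one of the groups considered in \cite[Section 5]{JORV}.

\begin{example}
Let $G=\GEN{a,b\mid a^{25}=b^4=1,\ a^b=a^7}$. The pairs $(G,\langle a,b^{2^i}\rangle)$ for $i=0,1,2$, together with $(\GEN a,\GEN{a^5})$ and $(\GEN a,1)$, form a complete and non-redundant set of strong Shoda pairs. Only the last one contributes to the basis. For it $A=\{\pm1,\pm7\}$, and we may take $I=\{1,2,3,6,9\}$ and $m=20$. Here $u(y)$ is the Bass unit $u_{k,20}(y)$, and (\ref{formula}) becomes
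$$c_0^2(\GEN a,1,k,r)=u(a^{5r})\,u(a^r)^5\prod_{i=0}^4u(a^{r+5i})^{-1}.$$
As $r$ runs through $A$, the elements $a^{5r}$ run once through the generators of $\GEN{a^5}$, and the elements $a^{r+5i}$ run once through those of $\GEN a$. Both sets are permuted by $y\mapsto y^k$. So by (\ref{values}) the product of the $u(y)$ over either set has value $1$ under every linear character of $\GEN a$, and hence equals $1$. The virtual basis of Theorem~\ref{basis} therefore consists of the four units
$$\bigl(u_{k,20}(a)\,u_{k,20}(a^7)\,u_{k,20}(a^{-1})\,u_{k,20}(a^{-7})\bigr)^5,\qquad k=2,3,6,9.$$
\end{example}

\begin{thebibliography}{9}

\bibitem{BK} G.~K. Bakshi, G. Kaur, Central units of integral group rings of monomial groups, Proc. Amer. Math. Soc. 150 (2022) 3357--3368.

\bibitem{BM} G.~K. Bakshi, S. Maheshwary, On the index of a free abelian subgroup in the group of central units of an integral group ring, J. Algebra 434 (2015) 72--89; arXiv:1408.4293.

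\bibitem{Bass} H. Bass, The Dirichlet unit theorem, induced characters, and Whitehead groups of finite groups, Topology 4 (1966) 391--410.

\bibitem{FS} R.~A. Ferraz, J.~J. Sim\'on, Central units in metacyclic integral group rings, Comm. Algebra 36 (2008) 3708--3722.

\bibitem{JORV} E. Jespers, G. Olteanu, \'A. del R\'io, I. Van Gelder, Group rings of finite strongly monomial groups: central units and primitive idempotents, J. Algebra 387 (2013) 99--116; arXiv:1209.1269.

\bibitem{JORV2} E. Jespers, G. Olteanu, \'A. del R\'io, I. Van Gelder, Central units of integral group rings, Proc. Amer. Math. Soc. 142 (2014) 2193--2209.

\bibitem{JRV} E. Jespers, \'A. del R\'io, I. Van Gelder, Writing units of integral group rings of finite abelian groups as a product of Bass units, Math. Comp. 83 (2014) 461--473; arXiv:1111.3485.

\bibitem{ORS} A. Olivieri, \'A. del R\'io, J.~J. Sim\'on, On monomial characters and central idempotents of rational group algebras, Comm. Algebra 32 (2004) 1531--1550.

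\bibitem{Wa} L.~C. Washington, Introduction to Cyclotomic Fields, Graduate Texts in Mathematics 83, Springer, New York, 1982.

\end{thebibliography}

\end{document}
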